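# A short proof of the permanental limit for products of rectangular Ginibre matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ipsen showed that the eigenvalues of a long product of rectangular real, complex or quaternionic Ginibre matrices become independent, with log-normal moduli and explicit phases. His derivation uses a different determinant expansion for each field. We give one short proof for all three fields, with explicit error bounds. The density of the ordered eigenvalues is exactly a product density times a bounded factor, and one elementary inequality shows that this factor is close to 1. The exact identity can be read off from the eigenvalue density that is also Ipsen's starting point. We also derive it directly from the matrices, so that even this input can be dropped.

## 1. The theorem

### The model

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and $\beta=\dim_{\mathbb R}\mathbb F$. A Ginibre matrix has independent entries in $\mathbb F$, each with $\beta$ independent $\mathcal N(0,1/\beta)$ components. "Unitary" means unitary over $\mathbb F$.

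Let $X_1,\dots,X_t$ be independent Ginibre matrices, with $X_j$ of size $(N+\nu_j)\times(N+\nu_{j-1})$ and $\nu_0=0$. Put $X=X_t\cdots X_1$. As usual [2, 11], eigenvalues are taken after identifying the range of $X$ with $\mathbb F^N$ by a random isometry. That is, they are the eigenvalues of
$$Y=V(X^*X)^{1/2},$$
where $V$ is an independent Haar unitary $N\times N$ matrix. If $X$ is square, then $Y$ has the law of $X$.

Fix integers $0\le\nu\le K$. We assume that
$$0\le \nu_j\le K\ \text{ for all } j,\qquad \nu_j=\nu\ \text{ for all but at most $K$ indices } j\ge1 .$$
Ipsen [10] assumes that $(\nu_j)$ is nondecreasing and bounded. Such a sequence is eventually constant, so it is covered, and his time averages equal their values at $\nu=\nu_\infty$. Positive constants $c,C$ depend only on $N$ and $K$.

Write the eigenvalues as $z_n=e^{t\lambda_n+i\theta_n}$. For $\beta=4$ we take the member of each conjugate pair in the upper half-plane. For $\beta=1$, as in [10], densities are restricted to the event that all eigenvalues are real, so their total mass is the probability of that event. Define a probability density $h$ for the phase as follows.

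| $\beta$ | range of $\theta$ | $h(\theta)$ |
|---|---|---|
| 1 | $\{0,\pi\}$, with counting measure | $1/2$ |
| 2 | $[0,2\pi)$ | $1/(2\pi)$ |
| 4 | $[0,\pi]$ | $(2/\pi)\sin^2\theta$ |

Let $p$ be the joint density of $(\lambda_n,\theta_n)_{n\le N}$ under the ordering $\lambda_1<\dots<\lambda_N$. Let $\operatorname{Sym}$ denote averaging over the $N!$ permutations of these pairs. The density studied in [10] is $\rho=\operatorname{Sym}p$, extended by continuity to the null set where two exponents coincide.

### Two product densities

Let $\gamma_{nj}$ be independent gamma variables of unit scale and shape $a_{nj}=\beta(n+\nu_j)/2$. Put
$$\xi_{nj}=\tfrac12\log(2\gamma_{nj}/\beta),\qquad S_n=\xi_{n1}+\dots+\xi_{nt}.$$
Euler's integral gives
$$\mathbb E\,e^{s\xi_{nj}}=(2/\beta)^{s/2}\,\frac{\Gamma(a_{nj}+s/2)}{\Gamma(a_{nj})},\qquad \operatorname{Re}s>-1. \tag{1}$$
So when $\nu_j=\nu$, the mean and variance of $\xi_{nj}$ are
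$$\mu_n=\frac12\log\frac2\beta+\frac12\psi\Big(\frac{\beta(n+\nu)}2\Big),\qquad v_n=\frac14\psi'\Big(\frac{\beta(n+\nu)}2\Big),$$
where $\psi=\Gamma'/\Gamma$. Note that $\mu_1<\dots<\mu_N$.

Let $g_n$ be the density of $S_n/t$, and let $f_n$ be the density of $\mathcal N(\mu_n,v_n/t)$. Set
$$G=\prod_{n=1}^N g_n(\lambda_n)h(\theta_n),\qquad F=\prod_{n=1}^N f_n(\lambda_n)h(\theta_n).$$

**Theorem.** *There is $\kappa=\kappa(N,K)<1$ such that, for $t\ge7$:*

**(a)** $\|p-G\|_{L^1}\le C\kappa^t$. *In particular, for $\beta=1$ all eigenvalues are real with probability at least $1-C\kappa^t$.*

**(b)** *At every point,*
$$|p-F|\le CB,\qquad\text{where}\quad B=t^{(N-1)/2}\prod_{n=1}^N e^{-\sqrt t\,|\lambda_n-\mu_n|}\,h(\theta_n).$$

**(c)** *Ipsen's formula*
$$\rho=\frac1{N!}\operatorname*{per}_{1\le k,l\le N}\big[f_k(\lambda_l)h(\theta_l)\big]\,\big(1+O(t^{-1/2})\big) \tag{2}$$
*holds uniformly over all phases and all $\lambda$ with $\max_n|\lambda_n-\mu_n|\le R/\sqrt t$ after relabelling, for each fixed $R$. On the whole space, the difference between $\rho$ and the normalised permanent is $O(t^{-1/2})$ in $L^1$. It is also uniformly $O(t^{-1/2})$ relative to the peak height, which has order $t^{N/2}$.*

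Part (c) is the main result of [10], with the error made precise. Integrating out the phases gives the permanental law of the exponents alone, and shows that the ordered exponents converge to $\mu_1,\dots,\mu_N$ in probability. A relative error bound cannot hold on the whole space, because $\rho$ vanishes when $z_1=z_2$ and the permanent in general does not.

### Previous work

The numbers $\mu_n$ are the Lyapunov exponents found by Newman [15], Forrester [8] and Kargin [12]. Akemann, Burda and Kieburg [1] obtained (2) for square complex matrices. Forrester [9] proved that the spectrum of a real product is real with probability tending to 1.

Ipsen [10] obtained (2) in general, starting from the known eigenvalue density (4) below. He uses three separate arguments:

- For $\beta=2$, he expands two Vandermonde determinants and shows that the off-diagonal terms decay.
- For $\beta=4$, he expands over $S_{2N}$ and identifies the dominant pairings.
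- For $\beta=1$, he studies a double permutation sum containing an absolute value. The finite-time estimate is written out for one ordering constraint.

Other proofs are known for the moduli alone. For $\beta=2,4$, integrating out the phases makes the moduli exactly independent [3], as in Kostlan's theorem [14], and the classical central limit theorem then applies. This route loses the phases and does not cover $\beta=1$.

Reddy [16] proved a central limit theorem for the moduli, and the asymptotic reality of the spectrum, for general i.i.d. isotropic real or complex factors. His proof compares eigenvalues with singular values and uses the simplicity of the Lyapunov spectrum. Kieburg and Kösters [13] sketch another proof in the complex case using the spherical transform. Reddy [17] and Aoun [4] treat more general i.i.d. factors. These central limit theorems cover many more ensembles, but they do not give the joint density of moduli and phases. For that statement, the derivation in [10] is the simplest earlier one I know.

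### What is new

The limit law is Ipsen's. The contribution here is the proof, which also yields the bounds (a) and (b). All three expansions are replaced by the single inequality (5). The only other estimate needed is a scalar local limit theorem, which replaces the cumulant step of [1, 10] and is proved in full.

Sections 2 and 3 form a complete proof from the same starting point as [10]. Section 4 is an alternative to Section 2 that starts from the matrices themselves.

Keeping the leading monomial of an interaction between widely separated particles is a familiar approximation, for example in the theory of localised wires [5]. It also underlies Ipsen's real case. Here we factor that monomial out exactly and bound what remains.

## 2. An exact identity

Put $\Delta(z,z')=|z-z'|^\beta$ for $\beta=1,2$, and $\Delta(z,z')=|z-z'|^2|z-\bar z'|^2$ for $\beta=4$.

**Proposition.** *For every $t\ge1$,*
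$$p=JG,\qquad\text{where}\quad J=\mathbf 1\{\lambda_1<\dots<\lambda_N\}\prod_{k<l}\frac{\Delta(z_k,z_l)}{|z_l|^\beta}. \tag{3}$$

*Proof from the known density.* The unordered eigenvalues have the following density with respect to Lebesgue measure on $\mathbb R^N$, $\mathbb C^N$ or $\mathbb C_+^N$ (see [9, 11] and the survey [2, §2.1.1]):
$$\frac1{N!}\prod_{k<l}\Delta(z_k,z_l)\prod_{n=1}^N\frac{b(z_n)\,w(|z_n|)}{M(\beta n)}. \tag{4}$$
Here $b(z)$ equals $\frac12$, $\frac1{2\pi}$ or $\frac{|z-\bar z|^2}{2\pi}$ for $\beta=1,2,4$ respectively. The weight $w$ is the Meijer $G$-function with Mellin transform
$$M(s)=\int_0^\infty r^{s-1}w(r)\,dr=\frac12\prod_{j=1}^t(2/\beta)^{s/2}\,\Gamma\Big(\frac{\beta\nu_j+s}2\Big).$$
By (1), $\mathbb E e^{sS_n}=M(\beta n+s)/M(\beta n)$. Hence
$$g_n(\lambda)=\frac{t\,r^{\beta n}w(r)}{M(\beta n)},\qquad r=e^{t\lambda}.$$

In all three cases, $b(z)\,dz=t\,r^\beta h(\theta)\,d\lambda\,d\theta$. Taking $|z_l|^\beta$ out of each factor $\Delta(z_k,z_l)$ gives the $n$-th variable a further power $r^{\beta(n-1)}$. So the $n$-th one-particle factor becomes $g_n(\lambda_n)h(\theta_n)$. Ordering the eigenvalues replaces $1/N!$ by the indicator in (3). ∎

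## 3. Proof of the theorem

### Step 1. The factor $J$

We claim that, for every $\alpha\in(0,1]$ and at every point,
$$0\le J\le C,\qquad |J-1|\le C\sum_{n<N}e^{\alpha t(\lambda_n-\lambda_{n+1})}. \tag{5}$$
For $N=1$ we have $J=1$. Otherwise, let $q=\max_n|z_n/z_{n+1}|$.

If $q\ge1$, then $J=0$ and $|J-1|\le q^\alpha$.

If $q<1$, then $J$ is a product of $d=\beta N(N-1)/2$ factors $|1-u|$ with $|u|\le q$. Thus $(1-q)^d\le J\le(1+q)^d$, and so $|J-1|\le2^dq\le2^dq^\alpha$. This proves (5).

### Step 2. Proof of (a)

By (3), by (5) with $\alpha=\frac12$, and by (1),
$$\|p-G\|_{L^1}\le C\sum_{n<N}\mathbb E\,e^{(S_n-S_{n+1})/2}
=C\sum_{n<N}\prod_{j=1}^t\frac{\Gamma(a_{nj}+\frac14)\,\Gamma(a_{n+1,j}-\frac14)}{\Gamma(a_{nj})\,\Gamma(a_{n+1,j})}.$$
Each ratio is less than 1, because $\log\Gamma$ is strictly convex and $a_{n+1,j}-a_{nj}=\beta/2>\frac14$. Only finitely many different ratios can occur, so all are at most some $\kappa<1$. The claim about real eigenvalues follows because $G$ has mass 1.

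### Step 3. The scalar local limit theorem

**Lemma.** *For $t\ge7$ and all $\lambda$, we have $|g_n(\lambda)-f_n(\lambda)|\le Ce^{-\sqrt t|\lambda-\mu_n|}$.*

*Proof.* This is the classical Fourier argument. Drop the index $n$. For $s=\varepsilon+iu$, with $\varepsilon=\pm1$ and $u\in\mathbb R$, put
$$m_j(s)=\mathbb E\,e^{s(\xi_j-\mu)/\sqrt t},\qquad m(s)=e^{vs^2/(2t)}.$$
Thus $m$ is the same expectation with $\xi_j$ replaced by an $\mathcal N(\mu,v)$ variable.

By (1), $\mathbb E[(1+|\xi_j|^3)e^{|\xi_j|/2}]\le C$. When $\nu_j=\nu$ the first two moments match, so Taylor's formula gives $|m_j-m|\le C|s|^3t^{-3/2}$. For the at most $K$ other indices it gives $|m_j-m|\le C|s|t^{-1/2}$. Therefore
$$\sum_j|m_j(s)-m(s)|\le C|s|^3t^{-1/2}. \tag{6}$$

For $a>0$ and real $y$,
$$|\Gamma(a+iy)|=\frac{|\Gamma(a+1+iy)|}{|a+iy|}\le\Gamma(a)\,(1+y^2/a^2)^{-1/2}.$$
Put $k_j=\max(m_j(\varepsilon),m(\varepsilon))\ge1$. By (1) for $m_j$, and directly for $m$,
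$$|m_j(s)|,\ |m(s)|\le k_j\,(1+cu^2/t)^{-1/2}.$$
Also $\prod_jk_j\le e^{v/2}\exp\sum_j|m_j(\varepsilon)-m(\varepsilon)|\le C$, by (6).

Now replace the $m_j$ by $m$ one at a time. This gives
$$\Big|\prod_jm_j(s)-m(s)^t\Big|\le\frac{C|s|^3}{\sqrt t}\Big(1+\frac{cu^2}t\Big)^{-(t-1)/2}\le\frac{C|s|^3}{\sqrt t}\Big(1+\frac{cu^2}7\Big)^{-3}.$$
The last step is Bernoulli's inequality with exponent $(t-1)/6\ge1$. The right side has integral $O(t^{-1/2})$ over $u\in\mathbb R$. The difference on the left is the Fourier transform of the continuous function
$$x\mapsto t^{-1/2}e^{\varepsilon x}\,(g-f)(\mu+x/\sqrt t).$$
Fourier inversion, for both signs of $\varepsilon$, proves the lemma. ∎

### Step 4. Proof of (b) and (c)

Put $y=\sqrt t\sum_n|\lambda_n-\mu_n|$. By the lemma, both $f_n$ and $g_n$ are at most $C\sqrt t\,e^{-\sqrt t|\lambda-\mu_n|}$. Replacing one factor at a time therefore gives $|G-F|\le CB$.

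Gaussian decay gives $F\le C\sqrt t\,e^{-y}B$. Since $\mu_{n+1}-\mu_n\ge c$, inequality (5) with $\alpha=t^{-1/2}$ gives $|J-1|\le Ce^{y-c\sqrt t}$. Hence
$$|p-F|\le J\,|G-F|+F\,|J-1|\le C\big(1+\sqrt t\,e^{-c\sqrt t}\big)B\le CB.$$
This is (b).

By definition, $\operatorname{Sym}F$ is the normalised permanent in (2). From (b) we get $|\rho-\operatorname{Sym}F|\le C\operatorname{Sym}B$, which extends by continuity to coinciding exponents. The two global bounds in (c) follow from
$$\int B=2^Nt^{-1/2},\qquad \operatorname{Sym}B\le t^{(N-1)/2}\prod_nh(\theta_n).$$
On the window in (c) we have $\operatorname{Sym}F\ge c_R\,t^{N/2}\prod_nh(\theta_n)$ with $c_R>0$, which gives (2). ∎

## 4. The identity directly from the matrices

We now prove (3) without using (4). The point is that $G$ describes the diagonal of a Gram–Schmidt factorisation of $Y$, while $p$ describes the diagonal of its Schur form. The factor $J$ is the ratio of the two Jacobians, so no normalising constant has to be computed.

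The ingredients are classical. Iterated Gram–Schmidt underlies Newman's computation [15], and the Schur Jacobian goes back to Dyson. Over $\mathbb C$, closely related comparisons of the two factorisations appear in Dedieu and Shub [7] and in Kieburg and Kösters [13].

**Gram–Schmidt.** Orthonormalise the columns of an $(N+\nu_j)\times N$ Ginibre matrix from last to first. This writes it as $Q_jL_j$, where $Q_j$ has orthonormal columns and $L_j$ is lower triangular with positive diagonal. By Gaussian rotation invariance, the entries of $L_j$ are independent and are Gaussian below the diagonal (Bartlett's decomposition). The entry $(L_j)_{nn}$ is distributed as the length of a Ginibre vector in $\mathbb F^{n+\nu_j}$, that is, as $e^{\xi_{nj}}$.

Starting from $Q_0=I$, factor $X_jQ_{j-1}=Q_jL_j$ successively. Given the earlier matrices, $X_jQ_{j-1}$ is Ginibre, so the $L_j$ are independent. Then $X=Q_tL$ with $L=L_t\cdots L_1$, and the diagonal of $L$ has the law of $(e^{S_n})_{n\le N}$. Since $X^*X=L^*L$ and $V$ is Haar, we may take $Y=VL$.

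Conditioning on $L_{t-1}\cdots L_1$ shows that $L$ has a density. As $(V,L)\mapsto VL$ is a diffeomorphism onto $GL_N(\mathbb F)$, the matrix $Y$ has a density $\varphi$. The law of $Y$ is invariant under unitary multiplication on either side, by the invariance of $V$ and $X_1$. Averaging $\varphi$ over these actions makes it invariant at every point.

**Coordinates.** For strictly upper triangular $A$, let $Q(A)$ be the unitary Gram–Schmidt factor of $I+A$. By Gaussian elimination, almost every matrix is uniquely of the form $I+A$ times an invertible lower triangular matrix. Passing to unitary factors, Haar-almost every unitary matrix is uniquely $Q(A)D$ with $D$ diagonal and unitary.

Let $T$ range over invertible lower triangular matrices over $\mathbb F$. For $\beta=1,2$ its eigenvalues are $z_n=T_{nn}$. For $\beta=4$ they are $z_n=\operatorname{Re}T_{nn}+i|\operatorname{Im}T_{nn}|$, and $T_{nn}=u_nz_nu_n^{-1}$ for some unit quaternion $u_n$. Consider the two smooth maps
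$$\Phi_0(A,T)=Q(A)\,T,\qquad \Phi_1(A,T)=Q(A)\,T\,Q(A)^*.$$

*The map $\Phi_0$.* It is injective. Writing $V=Q(A)D$, we have $Y=\Phi_0(A,DL)$ almost surely. The law of $V$ is invariant under right multiplication by diagonal unitaries. So the $D_{nn}$ are independent and uniform on the unit sphere of $\mathbb F$, and they are independent of $L$. Their phases have density $h$. For $\beta=4$ this says that the polar angle of a uniform point on $S^3$ has density $(2/\pi)\sin^2\theta$. Thus, in these coordinates, the variables $(\lambda_n,\theta_n)$ of $T$ have density $G$.

*The map $\Phi_1$.* It is injective on the set $|T_{11}|<\dots<|T_{NN}|$. Indeed, the last $k$ columns of $Q(A)$ span the invariant subspace belonging to the $k$ largest moduli, and these subspaces determine $A$.

The image of this set contains $Y$ almost surely (for $\beta=1$, almost surely on the event of real spectrum). To see this, use Schur's theorem ([6] for $\mathbb H$) to write $Y=WTW^*$, with $W$ unitary and the $|T_{nn}|$ nondecreasing. For an independent Haar unitary $U$, almost surely $UW=Q(A)D$. Then $UYU^*=\Phi_1(A,DTD^*)$, and this matrix has the law of $Y$. Ties between moduli have probability zero, since $\Phi_1$ maps null sets to null sets. Thus, in these coordinates, the variables $(\lambda_n,\theta_n)$ of $T$ have density $p$.

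**The two Jacobians.** With $Q=Q(A)$ and $\Omega=Q^*dQ$,
$$Q^*d\Phi_0=\Omega T+dT,\qquad Q^*(d\Phi_1)Q=\Omega T-T\Omega+dT.$$
The term $dT$ fills the lower triangle, including the diagonal, so only the entries with $k<l$ affect the Jacobians. For these entries,
$$(\Omega T)_{kl}=\Omega_{kl}T_{ll}+\sum_{r>l}\Omega_{kr}T_{rl},\qquad (T\Omega)_{kl}=T_{kk}\Omega_{kl}+\sum_{r<k}T_{kr}\Omega_{rl}.$$
The sums involve only entries of $\Omega$ farther above the diagonal. Both maps are therefore block triangular in $(\Omega_{kl})_{k<l}$. Their diagonal blocks are, respectively, the real-linear maps
$$x\mapsto xT_{ll}\qquad\text{and}\qquad x\mapsto xT_{ll}-T_{kk}x$$
on $\mathbb F$.

These blocks have absolute determinants $|z_l|^\beta$ and $\Delta(z_k,z_l)$. Only the second, for $\beta=4$, needs comment. Substituting $x=u_k(y_1+y_2\mathbf j)u_l^{-1}$ with $y_1,y_2\in\mathbb C$ turns that block into
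$$(y_1,y_2)\mapsto\big((z_l-z_k)y_1,\ (\bar z_l-z_k)y_2\big).$$

Let $\chi(A)$ be the absolute determinant of $dA\mapsto(\Omega_{kl})_{k<l}$. By invariance, $\varphi(\Phi_0)=\varphi(\Phi_1)=\varphi(T)$. The change of variables formula shows that the densities of $(A,T)$ in the two coordinate systems are
$$\chi(A)\varphi(T)\prod_{k<l}|z_l|^\beta\qquad\text{and}\qquad\chi(A)\varphi(T)\,\mathbf 1\{|z_1|<\dots<|z_N|\}\prod_{k<l}\Delta(z_k,z_l).$$
The second is $J$ times the first, and $J$ depends only on $(\lambda_n,\theta_n)_{n\le N}$. Integrating out all other variables gives $p=JG$. ∎
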